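\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Ec}{\mathbb{E}_{\beta_c}}
\newcommand{\pc}{\mathbb{P}_{\beta_c}}

\begin{document}

\title{Lower bounds for critical exponents of long-range percolation from a four-point inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{13cm}{\textbf{Abstract.}
For long-range percolation on $\Z^d$ with a kernel of order at most $\|x-y\|^{-d-\alpha}$, B\"aumler and Berger proved that the critical exponents satisfy
\[
\delta\geq\frac{d+(\alpha\wedge1)}{d-(\alpha\wedge1)}
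\quad\text{and}\quad 2-\eta\geq\alpha\wedge1
\]
whenever they exist. We give a short proof of both bounds directly from the BK inequality. Four vertices of a cluster can always be joined in pairs by two edge-disjoint open paths, and this bounds the third moment of the cluster size in a box by means of its first moment. That estimate replaces the universal tightness theorem, and with it the whole analysis of the largest cluster in a box.}
\end{center}

\tableofcontents

\section{Introduction}
{\let\thefootnote\relax
\footnotetext{{\sl MSC Class}: 60K35, 82B27, 82B43}
\footnotetext{{\sl Keywords}: Long-range percolation, critical exponents, BK inequality}}

Let $J:\Z^d\times\Z^d\to[0,\infty)$ be a symmetric and translation invariant kernel, and let $\beta\geq0$. Under the measure $\p_\beta$, with expectation $\E_\beta$, the edges $\{x,y\}$ between distinct vertices of $\Z^d$ are open independently, with probabilities $1-e^{-\beta J(x,y)}$. We write $x\leftrightarrow y$ when an open path joins $x$ to $y$, and call $K_x=\{y:x\leftrightarrow y\}$ the cluster of $x$. The critical parameter is
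\[
\beta_c=\inf\{\beta\geq0:\p_\beta(|K_0|=\infty)>0\}.
\]
Throughout, we assume that $\beta_c<\infty$, so that there is a critical measure to study, and that
\begin{equation}\label{eq:kernel}
J(x,y)\leq C_1\|x-y\|^{-d-\alpha}\qquad\text{for all }x\neq y,
\end{equation}
where $\alpha>0$ and $C_1<\infty$. The choice of norm only affects $C_1$. We use the $\infty$-norm and put $\Lambda_n=\{x\in\Z^d:\|x\|\leq n\}$. The critical exponents $\delta$ and $2-\eta$ are defined, when they exist, by
\begin{align}
\pc(|K_0|\geq n)&=n^{-1/\delta+o(1)}&&\text{as }n\to\infty,\label{eq:delta}\\
\pc(0\leftrightarrow x)&=\|x\|^{-d+2-\eta+o(1)}&&\text{as }\|x\|\to\infty.\label{eq:eta}
\end{align}
The mean-field bound $\delta\geq2$ holds in great generality \cite{AB}. B\"aumler and Berger \cite{BB} proved lower bounds on both exponents which imply that $\delta>2$ when $d\in\{1,2\}$ and $\frac d3<\alpha\wedge1<d$.

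\paragraph*{Our results}
We give a simpler proof of the two main theorems of \cite{BB}, under the same hypotheses.

\begin{theorem}[B\"aumler and Berger]\label{thm:delta}
Assume \eqref{eq:kernel}, with $\alpha<1$ if $d=1$. If the exponent $\delta$ in \eqref{eq:delta} exists, then
\[
\delta\geq\frac{d+(\alpha\wedge1)}{d-(\alpha\wedge1)}.
\]
\end{theorem}

\begin{theorem}[B\"aumler and Berger]\label{thm:eta}
Assume \eqref{eq:kernel}, with $\alpha<1$ if $d=1$. If the exponent $2-\eta$ in \eqref{eq:eta} exists, then
\[
2-\eta\geq\alpha\wedge1.
\]
\end{theorem}

The theorems follow from Propositions \ref{prop:volume} and \ref{prop:twopoint}, respectively. These are lower bounds that hold at every scale and do not assume that any exponent exists.

The main step is to pass from the two-point function to the tail of the cluster size. In \cite{BB} this rests on Hutchcroft's universal tightness theorem \cite[Theorem 2.2]{Hpower}, which is proved by cutting a connected graph into many edge-disjoint connected pieces of controlled size and applying the BK inequality to the pieces. One then bounds a quantile of the largest cluster in a box and sums the tail above and below this quantile \cite[Lemmas 2.2 and 2.3]{BB}. We replace all of this by the inequality
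\begin{equation}\label{eq:four}
\tau(u,x,y,z)\leq\tau(u,x)\tau(y,z)+\tau(u,y)\tau(x,z)+\tau(u,z)\tau(x,y),
\end{equation}
where $\tau$ denotes the $\p_\beta$-probability that its arguments lie in one cluster. Its proof takes one paragraph. Summing it over a box gives a third moment bound, and a single truncation completes the step.

The other step is the lower bound on the two-point function. Here we keep the idea of \cite{BB}, which is to average over the radius of a box. We only shorten the computation and include a proof of the criticality criterion that is quoted there.

\paragraph*{Related work}
The criterion just mentioned is the inequality $\phi_{\beta_c}(S)\geq1$ of Duminil-Copin and Tassion \cite{DT}, and the argument behind it goes back to Hammersley \cite{Ham}. Counting, edge by edge, the boxes that an edge leaves is how Hutchcroft presents the averaging method in \cite[Lemma 2.2]{Hpoint}.

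The comparison between the two exponents is due to Hutchcroft \cite{Hpower}, in the form of the hyperscaling inequality $(2-\eta)(\delta+1)\leq d(\delta-1)$. The work closest to our argument is \cite{HI}. There Hutchcroft observes that Gladkov's inequality $\tau(x,y,z)^2\leq8\tau(x,y)\tau(y,z)\tau(x,z)$ \cite{Gla} gives bounds similar to those from universal tightness, and shows that $|K_0\cap\Lambda|$ is unlikely to be much larger than $(|\Lambda|\,\E_\beta|K_0\cap\Lambda|)^{1/2}$, even after size-biasing. We truncate at this same scale. Gladkov's inequality is proved by extending the Harris and BK inequalities to decision trees acting on two configurations. With four points in place of three, the ordinary BK inequality is enough.

That an even number of vertices of a connected graph can be paired by edge-disjoint paths is a classical fact, familiar from the Chinese postman problem \cite{EJ}. The resulting inequality \eqref{eq:four} has the same form as Lebowitz's inequality for the Ising model \cite{Leb}. We know no reference for it in percolation, although it may well be folklore.

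More is known when $J$ is also bounded below by a multiple of $\|x-y\|^{-d-\alpha}$. Then $2-\eta\leq\alpha$ \cite{Hsharp}, and for $\alpha<1$ the critical two-point function is of order $\|x\|^{-d+\alpha}$ pointwise \cite{Hpoint}. For $\frac d3<\alpha<1$ and sufficiently regular kernels, a renormalization group analysis shows that $\pc(|K_0|\geq n)$ is of order $n^{-(d-\alpha)/(d+\alpha)}$ \cite{HII}. In that case Proposition \ref{prop:volume} is sharp up to a constant. We use none of these results.

\section{Proofs}

We first state the one result of percolation theory that we quote. A finite set $W$ of edges is a \emph{witness} for an event $A$ if $A$ occurs whenever all edges of $W$ are open. Increasing events $A_1,\dots,A_r$ \emph{occur disjointly} if they have pairwise disjoint witnesses consisting of open edges. The BK inequality \cite{BK}, see also \cite[Section 2.3]{Gri}, states that
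\begin{equation}\label{eq:BK}
\p_\beta(A_1,\dots,A_r\text{ occur disjointly})\leq\prod_{i=1}^r\p_\beta(A_i).
\end{equation}
It is usually formulated for finitely many edges. The form above follows by allowing only witnesses inside $\Lambda_N$ and letting $N\to\infty$.

\subsection{The third moment of the cluster size in a finite set}

In this section $\beta\geq0$ is arbitrary.

\begin{lemma}\label{lem:four}
Inequality \eqref{eq:four} holds for all $u,x,y,z\in\Z^d$, distinct or not.
\end{lemma}

\begin{proof}
Suppose that $u,x,y,z$ lie in one cluster. Among all ways of splitting these four points into two pairs and joining each pair by an open walk, possibly of length zero, choose one with the smallest total length. We claim that the two walks have no edge in common. If both traverse an edge $e$, remove one traversal of $e$ from each. This leaves four walks, starting from $u,x,y,z$, with two of them ending at each endpoint of $e$. Concatenating the two walks at each endpoint gives a pairing of smaller total length, a contradiction. So for one of the three pairings the two connections occur disjointly, and \eqref{eq:four} follows from \eqref{eq:BK} and a union bound.
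\end{proof}

Summing this inequality turns a lower bound on the two-point function into a lower bound on the truncated cluster size.

\begin{lemma}\label{lem:trunc}
For every finite set $\Lambda\subset\Z^d$ containing $0$ and every $m>0$,
\[
\E_\beta\big[|K_0|\wedge m\big]\geq\min\left\{\frac{\E_\beta|K_0\cap\Lambda|}{2},\ \frac{m^2}{12|\Lambda|}\right\}.
\]
\end{lemma}

\begin{proof}
Choose $u\in\Lambda$ maximizing $\E_\beta|K_u\cap\Lambda|$, and put $X=|K_u\cap\Lambda|$ and $\chi=\E_\beta X$. By Lemma \ref{lem:four} and the choice of $u$,
\[
\E_\beta\big[X^3\big]=\sum_{x,y,z\in\Lambda}\tau(u,x,y,z)
\leq3\sum_{x\in\Lambda}\tau(u,x)\sum_{y,z\in\Lambda}\tau(y,z)\leq3|\Lambda|\chi^2.
\]
Let $M=\sqrt{6|\Lambda|\chi}$. Distinguishing the cases $X\leq M$ and $X>M$, we see that $X\leq(|K_u|\wedge M)+X^3/M^2$. The last term has expectation at most $\chi/2$, and $|K_u|$ has the same law as $|K_0|$. Hence
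\[
\E_\beta\big[|K_0|\wedge M\big]\geq\frac\chi2.
\]
As $\chi\geq\E_\beta|K_0\cap\Lambda|$, this proves the lemma for $m\geq M$. For $m<M$ we have $|K_0|\wedge m\geq\frac{m^2}{M^2}(|K_0|\wedge M)$, and the right-hand side has expectation at least $\frac{m^2\chi}{2M^2}=\frac{m^2}{12|\Lambda|}$.
\end{proof}

\subsection{An isoperimetric bound at criticality}

An infinite path from the origin has to leave each of the boxes $\Lambda_1,\dots,\Lambda_n$, whereas an edge of length $r$ leaves at most $r\wedge n$ of them. This gives the next lemma, which is the only place where criticality is used.

\begin{lemma}\label{lem:exit}
For every integer $n\geq1$,
\[
\beta_c\,\Ec|K_0\cap\Lambda_n|\,\sum_{z\neq0}J(0,z)\,(\|z\|\wedge n)\geq n.
\]
\end{lemma}

\begin{proof}
For $x\in\Lambda_n$, let $A_x$ be the event that an open path inside $\Lambda_n$ joins $0$ to $x$. Fix $\beta>\beta_c$ and $k\in\{1,\dots,n\}$. Since $J(0,\cdot)$ is summable, the open graph is almost surely locally finite. So on the event $\{|K_0|=\infty\}$ there is almost surely an infinite self-avoiding open path starting at $0$. Let $(x,y)$ be its first step out of $\Lambda_k$. For every $N$, the events $A_x$, $\{\{x,y\}\text{ is open}\}$ and $\{|K_y|\geq N\}$ then occur disjointly. By a union bound, \eqref{eq:BK} and $1-e^{-t}\leq t$,
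\[
\p_\beta(|K_0|=\infty)\leq\sum_{x\in\Lambda_k}\sum_{y\notin\Lambda_k}\p_\beta(A_x)\,\beta J(x,y)\,\p_\beta(|K_0|\geq N).
\]
Let $N\to\infty$, divide by $\p_\beta(|K_0|=\infty)>0$, and sum over $k$. A pair $(x,y)$ contributes only if $\|x\|\leq k<\|y\|$, and thus for at most $\|y-x\|\wedge n$ values of $k$. Therefore
\[
n\leq\beta\sum_{x\in\Lambda_n}\p_\beta(A_x)\sum_{z\neq0}J(0,z)\,(\|z\|\wedge n).
\]
Each $A_x$ depends on finitely many edges, so the right-hand side is continuous in $\beta$. It remains to let $\beta\downarrow\beta_c$ and to use $\pc(A_x)\leq\pc(0\leftrightarrow x)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:delta} and \ref{thm:eta}}

From now on we assume \eqref{eq:kernel}, with $\alpha<1$ if $d=1$, and write
\[
a=\alpha\wedge1\in(0,d),\qquad
\ell(n)=\begin{cases}1+\log n&\text{if }\alpha=1,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:twopoint}
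There is a constant $c>0$ such that for all integers $n\geq1$,
\[
\sum_{x\in\Lambda_n}\pc(0\leftrightarrow x)=\Ec|K_0\cap\Lambda_n|\geq\frac{c\,n^a}{\ell(n)}.
\]
\end{proposition}

\begin{proof}
There are $O(r^{d-1})$ vertices of norm $r$. So \eqref{eq:kernel} gives constants $C,C'<\infty$ with
\[
\sum_{z\neq0}J(0,z)\,(\|z\|\wedge n)\leq C\Big(\sum_{r=1}^nr^{-\alpha}+n\sum_{r>n}r^{-1-\alpha}\Big)\leq C'n^{1-a}\ell(n).
\]
The claim follows from Lemma \ref{lem:exit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Under \eqref{eq:eta}, the sum in Proposition \ref{prop:twopoint} is at most $n^{\max\{2-\eta,0\}+o(1)}$. Since $a>0$, this forces $2-\eta\geq a$.
\end{proof}

\begin{proposition}\label{prop:volume}
There is a constant $c'>0$ such that for all integers $m\geq1$,
\[
\sum_{k=1}^m\pc(|K_0|\geq k)=\Ec\big[|K_0|\wedge m\big]\geq\frac{c'\,m^{2a/(d+a)}}{\ell(m)}.
\]
\end{proposition}

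\begin{proof}
Take $n=\lceil m^{2/(d+a)}\rceil$. Then $|\Lambda_n|\leq(3n)^d\leq6^dm^{2d/(d+a)}$. Also $\ell(n)\leq\ell(m)$, because $n\leq m$ when $\alpha=1$. Together with Proposition \ref{prop:twopoint} this gives
\[
\Ec|K_0\cap\Lambda_n|\geq\frac{c\,m^{2a/(d+a)}}{\ell(m)}
\qquad\text{and}\qquad
\frac{m^2}{|\Lambda_n|}\geq6^{-d}m^{2a/(d+a)}.
\]
Now apply Lemma \ref{lem:trunc} with $\beta=\beta_c$ and $\Lambda=\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
Under \eqref{eq:delta}, the sum in Proposition \ref{prop:volume} is at most $m^{\max\{1-1/\delta,0\}+o(1)}$. Since $a>0$, this forces $1-\frac1\delta\geq\frac{2a}{d+a}$, that is, $\delta\geq\frac{d+a}{d-a}$.
\end{proof}

\end{document}
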